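\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\KF}{\mathcal{KF}}
\newcommand{\PI}{\mathcal{PI}}
\newcommand{\dwPI}{dw\widetilde{\mathcal{PI}}}
\newcommand{\exPI}{ex\widetilde{\mathcal{PI}}}
\newcommand{\Ch}{\textnormal{Ch}}
\newcommand{\homc}{\mathit{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\X}{\mathbb{X}}
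\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title[K-flatness and pure periodicity]{K-flatness and pure periodicity: Algebraic stacks and non-quasi-compact schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a quasi-compact semiseparated scheme, Estrada, Gillespie and Odaba\c{s}\i\ proved that (i) the right orthogonal to the pure acyclic complexes consists of all complexes of pure injective sheaves, and (ii) the right orthogonal to the K-flat complexes consists of the acyclic ones. We show that (i) holds on a quasi-compact algebraic stack with affine diagonal if and only if its stabilizers in positive characteristic are linearly reductive. For a quasi-compact stack with quasi-affine diagonal that is defined over a field or has finitely presented inertia, (ii) holds if and only if the diagonal is affine and the same condition on stabilizers is met. We also show that both statements are false for schemes in general. On an open subscheme of infinite dimensional affine space each is equivalent to quasi-compactness, and both fail on a smooth non-separated threefold.
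\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In~\cite{EGO23}, Estrada, Gillespie and Odaba\c{s}\i\ studied K-flat complexes in a closed symmetric monoidal Grothendieck category $(\G,\otimes)$. The appropriate notion of purity there is the one defined by the tensor product. They showed that the class $\E_\otimes$ of pure acyclic complexes and the class $\KF$ of K-flat complexes are always left halves of complete cotorsion pairs for the degreewise pure exact structure. To use these pairs one would like to know their right halves. Write $\dwPI$ for the class of all complexes of pure injectives, and $\exPI$ for the acyclic ones. The simplest possible answers are
\[
\textnormal{(P)}\quad \E_\otimes^\perp=\dwPI, \qquad\qquad \textnormal{(K)}\quad \KF^\perp=\exPI.
\]
For modules over a ring, (P) is \v{S}\v{t}ov\'{\i}\v{c}ek's pure periodicity theorem~\cite{Sto14} and (K) is due to Emmanouil~\cite{Emm22}. The main geometric result of~\cite{EGO23}, their Theorem~6.6, establishes both for quasi-coherent sheaves on a quasi-compact semiseparated scheme. Its proof, modeled on one of Christensen, Estrada and Thompson~\cite{CET21}, depends on a finite \v{C}ech resolution. No such resolution is available on a general algebraic stack, or on a scheme that is not quasi-compact. This paper examines what becomes of the theorem in those two settings.

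For stacks we obtain necessary and sufficient conditions. Let $\X$ be a quasi-compact algebraic stack, and consider the condition
\begin{itemize}
\item[(S)] the stabilizer of each geometric point of $\X$ of positive characteristic is linearly reductive.
\end{itemize}
Theorem~\ref{thm-P} says that \emph{if $\X$ has affine diagonal, then \textnormal{(P)} is equivalent to \textnormal{(S)}}. No Noetherian hypothesis or supply of flat sheaves is assumed. Next suppose only that the diagonal is quasi-affine, and that $\X$ is defined over a field or has finitely presented inertia. (The latter holds for all algebraic spaces and all Noetherian stacks.) Theorem~\ref{thm-K} says that \emph{\textnormal{(K)} holds if and only if the diagonal is affine and \textnormal{(S)} holds}. In particular, all of~\cite[Theorem~6.6]{EGO23} is true for quasi-compact algebraic spaces with affine diagonal, and for all quasi-compact stacks with affine diagonal in characteristic zero.

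For schemes, the cotorsion pairs exist with no hypotheses at all, so it is natural to ask whether (P) does too. It does not. Theorem~\ref{thm-affine-space} shows that \emph{on an open subscheme of $\Spec k[x_1,x_2,\dots]$, each of \textnormal{(P)} and \textnormal{(K)} is equivalent to quasi-compactness}. So quasi-compactness cannot be dropped, even for separated integral schemes. Local finiteness conditions alone are no substitute: Theorem~\ref{thm-threefold} gives a smooth non-separated threefold, over any field, on which (P) fails. Nor can the affine diagonal be dropped from Theorem~\ref{thm-P}, since in each positive characteristic (P) fails on a smooth two dimensional algebraic space of finite type (Theorem~\ref{thm-space}).

The closest earlier work on stacks that we know of is Positselski's cotorsion periodicity theorem for comodules~\cite{Pos23}, which builds on~\cite{PS22}. It concerns flat and cotorsion objects, and it assumes that there are enough flats and that locally finite projective dimension implies finite projective dimension. From these papers we take the use of countably presented flat sheaves. Our replacement for the finite \v{C}ech resolution is a form of Mathew's descendability~\cite{Mat16}, which was studied for covers of stacks by Hall~\cite{Hal22} and Jiang~\cite{Jia25}. The passage from stabilizers to cohomological dimension is a theorem of Hall and Rydh~\cite{HR15}. Our proof that (K) forces an affine diagonal adapts the double dual argument of Sl\'avik and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{SS21}.

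Section~\ref{sec-general} relates (P) and (K) in any $(\G,\otimes)$. Section~\ref{sec-stacks} gives the necessary conditions, including an obstruction to (P) that underlies all of our counterexamples. Section~\ref{sec-cd} gives the sufficient conditions, and Section~\ref{sec-main} combines the two. Finally, Section~\ref{sec-examples} treats the hypotheses of quasi-compactness and affine diagonal. Two cases that we do not settle are recorded in Remarks~\ref{rem-mixed} and~\ref{rem-open}.

\section{Pure periodicity in monoidal Grothendieck categories}\label{sec-general}

In this section $(\G,\otimes)$ is any closed symmetric monoidal Grothendieck category, with internal hom $[-,-]$. A short exact sequence is \emph{pure} if it stays exact under $M\otimes-$ for all $M\in\G$. This defines an exact structure with enough injectives~\cite{EGO17}, the \emph{pure injectives}, whose class we denote by $\PI$. Orthogonals are taken with respect to $\Ext^1$ in $\Ch(\G)_\otimes$, the category of complexes with the degreewise pure exact structure. We use both upper and lower indices, with $C_n=C^{-n}$, and \emph{bounded below} means $C^n=0$ for $n\ll0$.

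Let $\E$ be the class of acyclic complexes. A complex $C$ is \emph{K-flat} if $E\otimes C\in\E$ for all $E\in\E$. It is \emph{pure acyclic} if $B\otimes C\in\E$ for all complexes $B$. By~\cite[Prop.~4.6]{EGO23} it suffices to test this on objects $B$ of $\G$, so it means that $C$ is spliced from pure exact sequences.

We write $\homc(C,Y)$ for the total Hom complex and $[C,Y]$ for its internal version, so that $\homc(B\otimes C,Y)\cong\homc(B,[C,Y])$. The class $\PI$ is closed under products and under the functors $[M,-]$. Hence $[C,Y]\in\dwPI$ whenever $Y\in\dwPI$.

Let $\mathcal{W}$ be either $\E_\otimes$ or $\KF$. By~\cite[Theorem~3.4]{EGO23}, $(\mathcal{W},\mathcal{W}^\perp)$ is a complete cotorsion pair in $\Ch(\G)_\otimes$, and
\[
\mathcal{W}^\perp=\{\,Y\in\dwPI \mid \homc(W,Y)\text{ is acyclic for all }W\in\mathcal{W}\,\}.
\]
Thus (P) says that $(\E_\otimes,\dwPI)$ is a complete cotorsion pair, and (K) says that $(\KF,\exPI)$ is one. The next proposition isolates the formal part of the arguments in~\cite[Section~5]{EGO23}.

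\begin{proposition}\label{prop-formal}
\leavevmode
\begin{enumerate}
\item \textnormal{(P)} holds if and only if every pure acyclic complex of pure injectives is contractible.
\item \textnormal{(K)} holds if and only if \textnormal{(P)} holds and $\KF^\perp\subseteq\E$. In this case $\KF\cap\E=\E_\otimes$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $Y\in\dwPI$, completeness provides a degreewise pure sequence
\begin{equation}\label{eq-approx}
0\to Y\to Y'\to C\to 0,\qquad Y'\in\mathcal{W}^\perp,\quad C\in\mathcal{W}.
\end{equation}
It is degreewise split, so $C\in\dwPI$. If $C$ is contractible, then $Y\to Y'$ is a homotopy equivalence and $Y\in\mathcal{W}^\perp$. Taking $\mathcal{W}=\E_\otimes$ proves the ``if'' part of (1). Conversely, under either (P) or (K), the identity of a pure acyclic complex of pure injectives is null homotopic. This proves the ``only if'' parts of (1) and (2).

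Now assume (P) and $\KF^\perp\subseteq\E$, and let $C\in\KF\cap\E$. Any complex $B$ fits in a degreewise pure sequence $0\to E\to G\to B\to0$ with $G\in\KF$ and $E\in\KF^\perp\subseteq\E$. It stays exact after tensoring with $C$, and both $E\otimes C$ and $G\otimes C$ are acyclic. So $B\otimes C$ is acyclic, which shows $\KF\cap\E=\E_\otimes$. Finally, for $Y\in\exPI$ take $\mathcal{W}=\KF$ in~\eqref{eq-approx}. The cokernel is acyclic and K-flat, hence pure acyclic, hence contractible by (1). So $Y\in\KF^\perp$.
\end{proof}

Write $K(\PI)$ and $K_{ac}(\PI)$ for the homotopy categories of $\dwPI$ and $\exPI$.

\begin{corollary}\label{cor-formal}
If \textnormal{(K)} holds, then $(\KF,\E,\dwPI)$ is a Hovey triple in $\Ch(\G)_\otimes$, and the natural functors
\begin{gather*}
K(\PI)\to K(\G)/\E_\otimes,\qquad K_{ac}(\PI)\to K(\G)/\KF,\\
K(\KF\cap\dwPI)\to\mathcal{D}(\G)
\end{gather*}
are equivalences. The first is an equivalence as soon as \textnormal{(P)} holds. If \textnormal{(P)} fails, neither of the first two is an equivalence.
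\end{corollary}

\begin{proof}
Since $\KF\cap\E=\E_\otimes$, the cotorsion pairs required of the triple are those given by (P) and (K). For either choice of $\mathcal{W}$, completeness identifies $K(\G)/\mathcal{W}$ with the homotopy category of $\mathcal{W}^\perp$, which gives the first two equivalences. The third describes the homotopy category of the triple by its bifibrant objects. If (P) fails, the first two functors kill a nonzero object by Proposition~\ref{prop-formal}(1).
\end{proof}

Call a chain map a \emph{pure quasi-isomorphism} if its cone is pure acyclic. Every bounded below complex $B$ has a \emph{pure injective resolution}, that is, a pure quasi-isomorphism $B\to R$ with $R\in\dwPI$ bounded below~\cite[Section~12]{Buh10}.

\begin{lemma}\label{lemma-bounded}
Let $s:B\to C$ be a pure quasi-isomorphism of bounded below complexes, and let $Y\in\dwPI$. Then $\homc(s,Y)$ is a quasi-isomorphism, and $[s,Y]:[C,Y]\to[B,Y]$ is an epimorphism on cohomology.
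\end{lemma}

\begin{proof}
A chain map from a bounded below pure acyclic complex to $Y$ is null homotopic, by the usual inductive construction of a homotopy. This gives the first claim. Applying it to $M\otimes s$, we see that $\homc(M,[s,Y])$ is a quasi-isomorphism for every $M\in\G$. Take $M=Z^n[B,Y]$. Then the inclusion $M[-n]\to[B,Y]$ lifts to $[C,Y]$ up to homotopy, which gives the second claim.
\end{proof}

\section{Purity on algebraic stacks}\label{sec-stacks}

In this section $\X$ is an algebraic stack with quasi-affine diagonal, not necessarily quasi-compact. This includes all quasi-separated schemes and algebraic spaces. A \emph{sheaf} will mean a quasi-coherent sheaf. The category $\Qcoh(\X)$ is Grothendieck~\cite[Tag~0781]{Stacks} and its tensor product preserves colimits, so Section~\ref{sec-general} applies. We say that $\X$ satisfies (P) or (K) when $\Qcoh(\X)$ does.

Any morphism $u:\Spec S\to\X$ is quasi-affine. The functor $u_*$ from $S$-modules to $\Qcoh(\X)$ preserves products and direct limits, and $\Gamma(\X,u_*N)=N$.

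\begin{definition}
A sheaf is \emph{induced} if it is isomorphic to $u_*N$ for some morphism $u:\Spec S\to\X$ and some $S$-module $N$.
\end{definition}

Taking disjoint unions shows that finite direct sums of induced sheaves are induced.

\begin{lemma}\label{lemma-pullback}
Let $u:\Spec S\to\X$ be a morphism.
\begin{enumerate}
\item $u^*$ preserves pure exact sequences, and $u_*$ preserves pure injectives.
\item If $G$ is K-flat and $E$ is a short exact sequence of $S$-modules, viewed as a complex, then $u^*G\otimes_SE$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=qj$ with $j$ a quasi-compact open immersion and $q$ affine. The functor $q_*$ is exact and faithful, and $q_*(q^*C\otimes D)\cong C\otimes q_*D$ for all complexes $C$ and $D$. So $u^*C\otimes j^*D$ is acyclic whenever $C\otimes q_*D$ is. For (1), let $C$ be a pure exact sequence and $D=j_*N$, with $N$ any $S$-module; the claim on $u_*$ follows by adjunction. For (2), if $E=(N'\to N\to N'')$, let $C=G$ and $D=(j_*N'\to j_*N\to j_*N/j_*N')$.
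\end{proof}

The following obstruction lets us disprove (P) without writing down any pure injective sheaves.

\begin{proposition}\label{prop-obstruction}
Suppose $\X$ satisfies \textnormal{(P)}. If $F$ is a pure acyclic complex of induced sheaves, then $\Gamma(\X,F)$ is acyclic.
\end{proposition}

\begin{proof}
Write $F^n=u_{n*}N_n$ with $N_n$ a module over a ring $S_n$, and let $\kappa$ be an infinite cardinal bounding all $|S_n|$. There is an ultrafilter $\U$ on $\kappa$ for which all ultrapowers of structures in a language of size at most $\kappa$ are $\kappa^+$-saturated~\cite[Theorems~6.1.4 and~6.1.8]{CK90}. In particular, the ultrapowers $N_n^\U$ are pure injective; see~\cite[Section~4.2]{Pre09}.

For a sheaf $M$ put $M^\U=\varinjlim_{D\in\U}M^D$, with the products taken in $\Qcoh(\X)$. This is an additive functor, with a natural diagonal map $\delta:M\to M^\U$. Since $u_*$ preserves products and direct limits, $(u_*N)^\U\cong u_*(N^\U)$. So $F^\U\in\dwPI$ by Lemma~\ref{lemma-pullback}, and the natural map $\Gamma(\X,F)^\U\to\Gamma(\X,F^\U)$ is an isomorphism of complexes.

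Ultrapowers of abelian groups are exact. Hence, for $H=H^n\Gamma(\X,F)$, the map induced by $\delta$ on $H$ is the diagonal $H\to H^\U$, which is injective. But (P) makes $\delta:F\to F^\U$ null homotopic. So $H=0$.
\end{proof}

We first apply this to stabilizers. Testing a stack on classifying stacks of subgroups of its stabilizers is a method used in~\cite{HR15,HNR19}.

\begin{proposition}\label{prop-stabilizers}
If $\X$ has affine diagonal and satisfies \textnormal{(P)}, then it satisfies \textnormal{(S)}.
\end{proposition}

\begin{proof}
Let $x:\Spec k\to\X$ be a point, with $k$ algebraically closed of characteristic $p>0$, whose stabilizer $G$ is not linearly reductive. Then $G$ has a subgroup $H$ isomorphic to $\alpha_p$ or $\Z/p$. Indeed, if it contains no $\alpha_p$, then $G^0$ is of multiplicative type, and so $p$ divides the order of $G/G^0$~\cite[IV, \S3, 3.6 and 3.7]{DG70}. As $G^0(k)$ is abelian and uniquely $p$-divisible, an element of order $p$ lifts to one in $G(k)$.

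Factor $x$ as $\Spec k\xrightarrow{e}BH\xrightarrow{f}\X$. The morphism $f$ is affine, because for an affine scheme $V$ over $\X$, the fiber product $V\times_\X BH$ is the quotient of the affine scheme $V\times_\X\Spec k$ by a free action of the finite group scheme $H$.

Sheaves on $BH$ are modules over $k[t]/(t^p)$, and the regular representation $e_*k$ is free of rank one. Let $T$ be the acyclic complex
\[
\cdots\to e_*k\xrightarrow{\,t\,}e_*k\xrightarrow{t^{p-1}}e_*k\xrightarrow{\,t\,}e_*k\to\cdots.
\]
The terms of $f_*T$ are the induced sheaves $x_*k$. It is pure acyclic, since $M\otimes f_*T\cong f_*(f^*M\otimes_kT)$. But $\Gamma(\X,f_*T)=T^H$ has $k$ in each degree and zero differential. This contradicts Proposition~\ref{prop-obstruction}.
\end{proof}

The other half of (K) restricts the diagonal. The first part of the next proof follows~\cite{SS21}, and the second is a base change argument as in~\cite[Section~3]{Alp13}.

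\begin{proposition}\label{prop-diagonal}
If $\X$ is quasi-compact and $\KF^\perp\subseteq\E$, then $\X$ has affine diagonal.
\end{proposition}

\begin{proof}
Choose a smooth surjection $\pi:U=\Spec A\to\X$, and write $N^\vee=\Hom_\Z(N,\Q/\Z)$. Let $E$ be a short exact sequence of $A$-modules. By Lemma~\ref{lemma-pullback}, $\pi_*(E^\vee)\in\dwPI$, and $\homc(G,\pi_*(E^\vee))\cong(\pi^*G\otimes_AE)^\vee$ is acyclic for every K-flat $G$. So $\pi_*(E^\vee)$ lies in $\KF^\perp$, and is therefore exact. Replacing $E$ by $E^\vee$, we find that $\pi_*(g^{\vee\vee})$ is an epimorphism for each epimorphism $g$ of $A$-modules.

Regard $A$-linear maps as modules over the ring of triangular $2\times2$ matrices over $A$. Then $g\to g^{\vee\vee}$ is a pure monomorphism, hence a direct limit of split monomorphisms. The additive functor $g\mapsto\Coker(\pi_*g)$ preserves direct limits, so $\Coker(\pi_*g)$ embeds in $\Coker(\pi_*(g^{\vee\vee}))=0$. Thus $\pi_*$ is exact.

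Factor $\pi$ as a quasi-compact open immersion $U\subseteq\overline U$ followed by an affine morphism $q$. Let $\overline W=\overline U\times_\X U$, with projections $a:\overline W\to\overline U$ and $b:\overline W\to U$. Since $b$ is affine, $q_*a_*=\pi_*b_*$ is exact, and so $a_*$ is exact. Now $W=U\times_\X U=a^{-1}(U)$ is a quasi-compact open subscheme of the affine scheme $\overline W$. Each short exact sequence of sheaves on $W$ extends to $\overline W$, as in the proof of Lemma~\ref{lemma-pullback}(2), and $\Gamma(W,M)=\Gamma(U,a_*M)$ for sheaves $M$ on $\overline W$. So $\Gamma(W,-)$ is exact on $\Qcoh(W)$, and $W$ is affine by Serre's criterion~\cite[Tag~01XF]{Stacks}. The affine morphism $W\to U\times U$ is the pullback of the diagonal of $\X$ along a smooth cover, so the diagonal is affine.
\end{proof}

\section{Consequences of finite cohomological dimension}\label{sec-cd}

In this section $\X$ is a quasi-compact algebraic stack with affine diagonal. Fix a smooth surjection $\pi:U=\Spec A\to\X$. It is an affine morphism. Put $\OO=\OO_\X$, $\A=\pi_*\OO_U$ and $\B=\A/\OO$.

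Call a sheaf $F$ \emph{countably flat} if $\pi^*F$ is a countably presented flat $A$-module. Such sheaves are closed under tensor products. The $A$-algebra $\pi^*\A=\OO(U\times_\X U)$ is smooth, and the diagonal gives it an augmentation. Hence $\A$ and $\B$ are countably flat, and for every sheaf $M$ the sequence
\begin{equation}\label{eq-unit}
0\to M\to\A\otimes M\to\B\otimes M\to0
\end{equation}
is split exact on $U$, and so pure exact. Note that $\A\otimes M\cong\pi_*\pi^*M$.

The functor $\pi_*$ is exact, and it preserves pure exact sequences by the projection formula. By~\eqref{eq-unit}, every sheaf embeds in some $\pi_*N$ with $N$ injective, and every pure injective sheaf is a direct summand of some $\pi_*N$ with $N$ pure injective. Let $\Ext$ denote Ext in the abelian category $\Qcoh(\X)$. We have $\Ext^i(M,\pi_*N)\cong\Ext^i_A(\pi^*M,N)$, and therefore
\begin{equation}\label{eq-cotorsion}
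\Ext^i(F,N)=0\quad\text{for $i>0$, $F$ flat and $N\in\PI$.}
\end{equation}

\begin{lemma}\label{lemma-local}
Let $Y\in\dwPI$.
\begin{enumerate}
\item If $C$ is pure acyclic, then $\homc(\A\otimes C,Y)$ is acyclic.
\item If $Y\in\KF^\perp$ and $F$ is a flat sheaf, then $[\A\otimes F,Y]$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\pi_*$ preserves colimits, it has a right adjoint $\pi^!$. This preserves pure injectives, because $\pi_*$ preserves pure exact sequences. Now $\homc(\A\otimes C,Y)\cong\homc_A(\pi^*C,\pi^!Y)$, and $\pi^*C$ is pure acyclic by Lemma~\ref{lemma-pullback}. So the claim follows from (P) for $A$-modules~\cite{Sto14}, which is also the affine case of~\cite[Theorem~6.6]{EGO23}.

(2) The complex $[\A\otimes F,Y]$ is a complex of $\A$-modules, and $\Gamma(\X,-)$ is an equivalence from quasi-coherent $\A$-modules to $A$-modules. The global sections form the complex $\homc(\A\otimes F,Y)$. This is acyclic because the flat sheaf $\A\otimes F$ is K-flat.
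\end{proof}

From now on $\Lambda$ denotes one of the rings $\Z$, $\Q$ or $\F_p$, and $\X_\Lambda=\X\times\Spec\Lambda$. A stack has \emph{cohomological dimension at most $d$} if $H^s$ vanishes on all its quasi-coherent sheaves for $s>d$. As $\X_\Lambda\to\X$ is affine, for $\X_\Lambda$ this says that $H^s(\X,M)=0$ whenever $s>d$ and $M\in\Qcoh(\X)$ is a sheaf of $\Lambda$-modules.

\begin{lemma}\label{lemma-ext}
Suppose $\X_\Lambda$ has cohomological dimension at most $d$. If $F$ is countably flat and $M\in\Qcoh(\X)$ is a sheaf of $\Lambda$-modules, then $\Ext^n(F,M)=0$ for $n\geq d+2$.
\end{lemma}

\begin{proof}
On a quasi-compact and quasi-separated algebraic stack, every sheaf is a direct limit of finitely presented ones~\cite[Corollary~B]{Ryd23}. Write $F=\varinjlim T_i$ in this way. Also, $\pi^*F$ is the direct limit of a sequence of finitely generated free modules $P_m$~\cite[Cor.~2.23]{GT12}. By finite presentation we can choose $m_1<m_2<\cdots$, $i_1\leq i_2\leq\cdots$ and maps
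\[
P_{m_1}\to\pi^*T_{i_1}\to P_{m_2}\to\pi^*T_{i_2}\to\cdots
\]
over $\pi^*F$, whose twofold composites are the transition maps. After renumbering, $F$ is the direct limit of a sequence $T_1\to T_2\to\cdots$ in which each map, pulled back to $U$, factors through a finitely generated free module.

Take an injective resolution $M\to J$ with terms of the form $\pi_*N$. For finitely presented $T$, the sheaf hom $\sHom(T,-)$ preserves quasi-coherence and commutes with $\pi^*$. Moreover, $\sHom(T,\pi_*N)\cong\pi_*\Hom_A(\pi^*T,N)$ has no higher cohomology. So, with $\sExt^q(T,M)=H^q\sHom(T,J)$, there is a spectral sequence, natural in $T$,
\[
E_2^{s,q}=H^s(\X,\sExt^q(T,M))\Longrightarrow\Ext^{s+q}(T,M).
\]
By additivity in $M$, each $\sExt^q(T,M)$ is a sheaf of $\Lambda$-modules. Hence $E_2^{s,q}=0$ for $s>d$. For $q>0$ the map $\sExt^q(T_{i+1},M)\to\sExt^q(T_i,M)$ is zero, since on $U$ it factors through $H^q\Hom_A(P,\pi^*J)=0$ for some free module $P$.

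Let $n>d$. Then $\Ext^n(T_i,M)$ has a natural filtration with $d+1$ graded pieces, all with $q>0$, and the transition maps vanish on these pieces. So any $d+1$ consecutive transition maps compose to zero, and both $\varprojlim$ and $\varprojlim^1$ of this tower vanish. The lemma now follows from the Milnor sequence
\[
0\to{\varprojlim}^1\Ext^{n-1}(T_i,M)\to\Ext^n(F,M)\to\varprojlim\Ext^n(T_i,M)\to0. \qedhere
\]
\end{proof}

Splicing the sequences~\eqref{eq-unit} for $M=\B^{\otimes i}$ gives a complex
\[
Q_n=\bigl(\A\to\A\otimes\B\to\cdots\to\A\otimes\B^{\otimes(n-1)}\bigr)
\]
in degrees $0,\dots,n-1$, with an augmentation $\OO\to Q_n$. It need not be a resolution, but the next lemma allows it to play the role of one. Put $L_\Z=\OO$ and $L_\Q=\Q\otimes_\Z\OO$, and let $L_{\F_p}$ be the complex $\OO\xrightarrow{p}\OO$ in degrees $-1$ and $0$.

\begin{lemma}\label{lemma-factor}
Suppose $\X_\Lambda$ has cohomological dimension at most $d$. Put $L=L_\Lambda$ and $n=d+3$. Then any pure injective resolution $\rho:L\to R$ factors, up to homotopy, through $L\to L\otimes Q_n$.
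\end{lemma}

\begin{proof}
Let $\widehat Q_n$ be $Q_n$ with $\B^{\otimes n}$ appended in degree $n$. Then $L\to L\otimes\widehat Q_n$ is a pure quasi-isomorphism, so by Lemma~\ref{lemma-bounded}, $\rho$ factors through it up to homotopy. In view of the degreewise split sequence
\[
0\to(L\otimes\B^{\otimes n})[-n]\to L\otimes\widehat Q_n\to L\otimes Q_n\to0,
\]
it is enough to show that $H^n\homc(L\otimes\B^{\otimes n},R)=0$.

Let $F$ be countably flat. By~\eqref{eq-cotorsion}, $H^m\homc(F,R)$ is the hyperext group $\Ext^m(F,L)$. The cohomology of $L$ lies in degrees $-1$ and $0$ and consists of sheaves of $\Lambda$-modules. So this group vanishes for $m\geq d+2$, by Lemma~\ref{lemma-ext}. Since $L\otimes\B^{\otimes n}$ consists of countably flat sheaves in degrees $-1$ and $0$, the cases $m=n-1$ and $m=n$ give the result.
\end{proof}

Note that in the first part of the next proposition the cohomological dimensions need not be bounded as $p$ varies.

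\begin{proposition}\label{prop-sufficient}
\leavevmode
\begin{enumerate}
\item If $\X_\Q$ and each $\X_{\F_p}$ have finite cohomological dimension, then $\X$ satisfies \textnormal{(P)}.
\item If $\X$ has finite cohomological dimension, then $\X$ satisfies \textnormal{(K)}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $C\in\E_\otimes$ and $Y\in\dwPI$, and put $Z=[C,Y]\in\dwPI$. We must show that the groups $H^m=H^m\homc(\OO,Z)\cong H^m\homc(C,Y)$ vanish.

For each sheaf $M$ the complex $M\otimes C$ is pure acyclic, so $\homc(\A\otimes M,Z)$ is acyclic by Lemma~\ref{lemma-local}(1). Let $\Lambda$ be $\Q$ or $\F_p$, and use the notation of Lemma~\ref{lemma-factor}. As $L\otimes Q_n$ is a bounded complex of sheaves of the form $\A\otimes M$, the complex $\homc(L\otimes Q_n,Z)$ is acyclic. The map $\homc(\rho,Z)$ factors through it up to homotopy, and is a quasi-isomorphism by Lemma~\ref{lemma-bounded}. So $\homc(L_\Lambda,Z)$ is acyclic.

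For $\Lambda=\F_p$ this says that $p$ acts invertibly on each $H^m$. Next, $L_\Q$ is the direct limit of $\OO\xrightarrow{2}\OO\xrightarrow{3}\OO\xrightarrow{4}\cdots$, and the telescope sequence $0\to\bigoplus\OO\to\bigoplus\OO\to L_\Q\to0$ is pure exact. Applying $\homc(-,Z)$ gives exact sequences
\[
0\to{\varprojlim}^1H^{m-1}\to H^m\homc(L_\Q,Z)\to\varprojlim H^m\to0.
\]
The maps in these towers are multiplications by positive integers, so they are isomorphisms. Hence $H^m\cong H^m\homc(L_\Q,Z)=0$.

(2) Part (1) applies, so by Proposition~\ref{prop-formal} we need only show that each $Y\in\KF^\perp$ is acyclic. Use Lemma~\ref{lemma-factor} with $\Lambda=\Z$. The map $[\rho,Y]:[R,Y]\to[\OO,Y]=Y$ is an epimorphism on cohomology by Lemma~\ref{lemma-bounded}. It factors up to homotopy through $[Q_n,Y]$, which is acyclic by Lemma~\ref{lemma-local}(2). So $Y$ is acyclic.
\end{proof}

\section{The right orthogonals on an algebraic stack}\label{sec-main}

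We can now prove the main theorems. We use the following result of Hall and Rydh~\cite[Theorems~1.2 and~2.1]{HR15}: \emph{a quasi-compact and quasi-separated algebraic stack with affine stabilizers that satisfies \textnormal{(S)} has finite cohomological dimension, provided that it is defined over a field or has finitely presented inertia.}

\begin{theorem}\label{thm-P}
Let $\X$ be a quasi-compact algebraic stack with affine diagonal. The following are equivalent.
\begin{enumerate}
\item $(\E_\otimes,\dwPI)$ is a complete cotorsion pair in $\Ch(\Qcoh(\X))_\otimes$.
\item Every pure acyclic complex of pure injective sheaves is contractible.
\item The natural functor from $K(\PI)$ to the pure derived category $K(\Qcoh(\X))/\E_\otimes$ is an equivalence.
\item The stabilizer of each geometric point of positive characteristic is linearly reductive.
\end{enumerate}
\end{theorem}

\begin{proof}
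The first three are equivalent by Proposition~\ref{prop-formal} and Corollary~\ref{cor-formal}, and they imply (4) by Proposition~\ref{prop-stabilizers}. Assume (4). Each of $\X_\Q$ and $\X_{\F_p}$ is defined over a field, so has finite cohomological dimension by the theorem of Hall and Rydh. Now Proposition~\ref{prop-sufficient}(1) gives (1).
\end{proof}

\begin{theorem}\label{thm-K}
Let $\X$ be a quasi-compact algebraic stack with quasi-affine diagonal. Consider the following conditions.
\begin{enumerate}
\item $\X$ has affine diagonal and finite cohomological dimension.
\item $(\KF,\exPI)$ is a complete cotorsion pair in $\Ch(\Qcoh(\X))_\otimes$.
\item $\X$ has affine diagonal, and the stabilizer of each geometric point of positive characteristic is linearly reductive.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. All three are equivalent if $\X$ is defined over a field or has finitely presented inertia.
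\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ is Proposition~\ref{prop-sufficient}(2). Assume (2). By Proposition~\ref{prop-formal}, (P) holds and $\KF^\perp\subseteq\E$. So the diagonal is affine by Proposition~\ref{prop-diagonal}, and then (S) holds by Proposition~\ref{prop-stabilizers}. Under the last hypothesis, $(3)\Rightarrow(1)$ is the theorem of Hall and Rydh.
\end{proof}

Combining this with Corollary~\ref{cor-formal}, we extend all parts of~\cite[Theorem~6.6]{EGO23}.

\begin{corollary}\label{cor-main}
Let $\X$ be quasi-compact with affine diagonal. Suppose it is an algebraic space, or an algebraic stack over $\Q$, or a Noetherian algebraic stack satisfying \textnormal{(S)}. Then \textnormal{(P)} and \textnormal{(K)} hold, $(\KF,\E,\dwPI)$ is a Hovey triple, and for $\G=\Qcoh(\X)$ we have
\[
K(\G)/\E_\otimes\cong K(\PI),\quad K(\G)/\KF\cong K_{ac}(\PI),\quad\mathcal{D}(\G)\cong K(\KF\cap\dwPI).
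\]
\end{corollary}

\begin{example}
Let $R$ be a commutative ring. The moduli stack of elliptic curves over $R$ satisfies (P), or (K), exactly when $6$ is invertible in $R$. For $n\geq2$, the stack $B\mathrm{GL}_{n,R}$ does so exactly when $R$ is a $\Q$-algebra. The quotient of $\Spec R$ by any action of a split torus always does.
\end{example}

\begin{remark}\label{rem-mixed}
The implication $(3)\Rightarrow(2)$ of Theorem~\ref{thm-K} also holds whenever $\Qcoh(\X)$ has flat generators. Indeed, $\KF^\perp\subseteq\E$ in that case~\cite[Lemma~5.1]{EGO23}, and (P) holds by Theorem~\ref{thm-P}. We have not decided this implication for general stacks of mixed characteristic whose inertia is not finitely presented.
\end{remark}

\section{The role of quasi-compactness and of the diagonal}\label{sec-examples}

Throughout this section $k$ is a field. Each counterexample is a pure acyclic complex of induced sheaves whose global sections are not acyclic. By Propositions~\ref{prop-obstruction} and~\ref{prop-formal}, such a complex rules out both (P) and (K).

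\subsection{Schemes that are not quasi-compact}

We use the following construction twice. Suppose we are given modules, or sheaves, $M_\sigma$ indexed by the finite subsets $\sigma$ of $\{1,2,\dots\}$, with $M_\tau\subseteq M_\sigma$ whenever $\sigma\subseteq\tau$. Let $C(M)$ be the complex with
\[
C(M)_n=\bigoplus_{|\sigma|=n}M_\sigma\qquad(n\geq0),
\]
whose differential is the alternating sum of the inclusions $M_\sigma\subseteq M_{\sigma\setminus\{i\}}$, $i\in\sigma$. It has two elementary properties.
\begin{itemize}
\item[(a)] If there is an $i$ with $M_{\sigma\cup\{i\}}=M_\sigma$ for all $\sigma$, then $C(M)$ is contractible. Indeed, it is then the cone of an isomorphism onto the subcomplex formed by the summands with $i\notin\sigma$.
\item[(b)] $C(M)_n$ is the \emph{finite} direct sum $\bigoplus_{i=1}^{n+1}C_{n,i}$, where $C_{n,i}$ collects the summands for which $i$ is the least positive integer outside $\sigma$.
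\end{itemize}

\begin{theorem}\label{thm-affine-space}
For an open subscheme $\X$ of $\Spec k[x_1,x_2,\dots]$, the following are equivalent.
\begin{enumerate}
\item $\X$ is quasi-compact.
\item $\X$ satisfies \textnormal{(K)}.
\item $\X$ satisfies \textnormal{(P)}.
\end{enumerate}
In particular, \textnormal{(P)} and \textnormal{(K)} fail on the complement of the origin.
\end{theorem}

\begin{proof}
We know that $(1)\Rightarrow(2)\Rightarrow(3)$. Put $R=k[x_1,x_2,\dots]$ and suppose $\X=\Spec R\setminus V(\mathfrak a)$ is not quasi-compact. Then some prime $\p$ minimal over $\mathfrak a$ is not finitely generated. Otherwise the sets $V(\p)$ would be an open cover of $V(\mathfrak a)$ in the constructible topology, finitely many of them would cover, and $\X$ would be quasi-compact.

Let $R_n=k[x_1,\dots,x_n]$, $\p_n=\p\cap R_n$ and $S_n=(R_n)_{\p_n}$. The prime $\p_nR_{n+1}\subseteq\p_{n+1}$ has the same height as $\p_n$. Since $\p$ is not finitely generated, this inclusion is strict infinitely often, so $\dim S_n$ tends to infinity. The map $S_n\to S_{n+1}$ of regular local rings is flat and local, and its closed fiber is a field or a discrete valuation ring. So a regular system of parameters of $S_n$ extends to one of $S_{n+1}$. We obtain an infinite sequence $f_1,f_2,\dots$ generating the maximal ideal of $S=R_\p=\bigcup S_n$, such that each $S_n$ has an initial segment as a regular system of parameters.

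Inside the fraction field of $S$, put
\[
M_\sigma=\Bigl(\prod_{i\in\sigma}f_i\Bigr)\,S[f_i^{-1}:i\notin\sigma].
\]
View $C=C(M)$ as a complex of $R$-modules, and let $F$ be the associated complex of sheaves, restricted to $\X$.

Each $C_{n,i}$ is an $S[f_i^{-1}]$-module, and $\Spec S[f_i^{-1}]\to\Spec R$ factors through $\X$ because $\p$ is minimal over $\mathfrak a$. So by (b), the terms of $F$ are induced and $\Gamma(\X,F)=C$.

Next, each $C[f_i^{-1}]$ is contractible by (a). Let $g\in\mathfrak a$ and let $N$ be an $R[g^{-1}]$-module. Then $N\otimes_RC$ is a complex of $S[g^{-1}]$-modules that becomes acyclic on inverting any $f_i$. The $f_i$ generate the unit ideal of $S[g^{-1}]$, so $N\otimes_RC$ is acyclic. As the open sets $D(g)$ cover $\X$, the complex $F$ is pure acyclic.

It remains to see that $H_0C=M_\emptyset/\sum_iM_{\{i\}}$ is nonzero. If $1\in\sum_iM_{\{i\}}$, then clearing denominators gives a relation
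\[
(f_1\cdots f_m)^r\in(f_1^{r+1},\dots,f_m^{r+1})
\]
for some $m$ and $r$, and this relation holds in $S_n$ for large $n$. But $f_1,\dots,f_m$ is a regular sequence in $S_n$, so the colon ideal $(f_1^{r+1},\dots,f_m^{r+1}):(f_1\cdots f_m)^r$ is the proper ideal $(f_1,\dots,f_m)$. This is a contradiction. So (P) fails by Proposition~\ref{prop-obstruction}.
\end{proof}

\begin{remark}
The complex $F$ above has flat terms, and hence flat cycles. Pure injective sheaves are cotorsion, and the map $F\to F^\U$ from the proof of Proposition~\ref{prop-obstruction} is not null homotopic. So the orthogonality between pure acyclic complexes of flat sheaves and complexes of cotorsion sheaves, proved in~\cite[Theorem~3.3]{CET21} for quasi-compact semiseparated schemes, also fails on these separated schemes.
\end{remark}

The next example shows that (P) can fail in finite dimension too.

\begin{theorem}\label{thm-threefold}
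There is an integral scheme $\X$, smooth of dimension three over $k$, that satisfies neither \textnormal{(P)} nor \textnormal{(K)}.
\end{theorem}

\begin{proof}
Let $P=k[x,y,z]$. For $i\geq1$, let $Z_i\subseteq\mathbb{A}^3$ be the curve defined by the prime $\p_i=(z,\,y-x^i)$. These curves are distinct and all contain the origin. Take copies $V_1,V_2,\dots$ of $\mathbb{A}^3$, and for $i\neq j$ glue $V_i$ to $V_j$ by the identity of $\mathbb{A}^3\setminus(Z_i\cup Z_j)$. The resulting scheme $\X$ is integral and smooth of dimension three. It is locally Noetherian, so quasi-separated. Let $u_j:V_j\to\X$ be the inclusion.

Put $\p_\sigma=\bigcap_{i\in\sigma}\p_i$, with $\p_\emptyset=P$. Define ideal sheaves $M_\sigma\subseteq\OO_\X$ by
\[
M_\sigma(V_l)=\p_{\sigma\setminus\{l\}}.
\]
These prescriptions agree on $V_j\cap V_l$, where $\p_j$ and $\p_l$ both become the unit ideal. By (a), the complex $F=C(M)$ is contractible on each $V_l$. So it is pure acyclic.

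We claim that the natural map $M_\sigma\to u_{j*}u_j^*M_\sigma=u_{j*}\p_\sigma$ is an isomorphism when $j\notin\sigma$. This is clear over $V_j$, so let $l\neq j$. Since $Z_j\cup Z_l$ has codimension two, the regular functions on $V_j\cap V_l$ are the polynomials. So the sections of $u_{j*}\p_\sigma$ over $V_l$ are the polynomials vanishing on $Z_i\setminus(Z_j\cup Z_l)$ for all $i\in\sigma$. That set is empty for $i=l$ and dense in $Z_i$ for the other $i\in\sigma$. Hence the sections form $\p_{\sigma\setminus\{l\}}$, as claimed.

As $u_{j*}$ preserves direct sums, (b) now shows that each $F_n$ is induced, with $\Gamma(\X,F_n)=\bigoplus_{|\sigma|=n}\p_\sigma$. Thus $H_0\Gamma(\X,F)=P/\sum_i\p_i$, which is nonzero because every $Z_i$ contains the origin. Apply Proposition~\ref{prop-obstruction}.
\end{proof}

\begin{remark}\label{rem-open}
The schemes of Theorem~\ref{thm-affine-space} are separated but not locally Noetherian, while that of Theorem~\ref{thm-threefold} is locally Noetherian but not semiseparated. We do not know whether (P) holds on every separated locally Noetherian scheme.
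\end{remark}

\subsection{Algebraic spaces whose diagonal is not affine}

An algebraic space satisfies (S) trivially. So the second part of our last result shows that ``affine'' cannot be weakened to ``quasi-affine'' in Theorem~\ref{thm-P}. The first part, an \'etale version of the \v{C}ech argument of~\cite{CET21,EGO23}, shows that such an algebraic space cannot exist in characteristic zero.

\begin{theorem}\label{thm-space}
\leavevmode
\begin{enumerate}
\item Every quasi-compact and quasi-separated algebraic space over $\Q$ satisfies \textnormal{(P)}.
\item If $k$ has characteristic $p>0$, there is a quasi-separated algebraic space, smooth of dimension two and of finite type over $k$, that does not satisfy \textnormal{(P)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\pi:U\to\X$ be an \'etale surjection from an affine scheme, and let $d$ bound the cardinalities of its geometric fibers. Let $\pi_n:U_n\to\X$ be its $(n+1)$-fold fiber power, and put $\Phi^nM=\pi_{n*}\pi_n^*M$. The augmented \v{C}ech complex $M\to\Phi^\bullet M$ is contractible on $U$, so it is pure acyclic. Over $\Q$ the alternating cochains form a natural direct summand $M\to\Psi^\bullet M$ of this complex. For $n\geq d$, the scheme $U_n$ is covered by the open loci where two coordinates agree. Each of these is fixed by a transposition, so $\Psi^n=0$. Thus every complex $C$ has a finite degreewise pure resolution
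\[
0\to C\to\Psi^0C\to\cdots\to\Psi^{d-1}C\to0.
\]
If $C$ is pure acyclic, then so is $\pi^*C$, which is therefore a direct limit of contractible complexes~\cite[Prop.~2.2]{Emm16}. The same is then true of each $\Phi^nC$, since $\pi_n$ factors through $\pi$ and $\pi_{n*}$ preserves direct limits. By~\cite[Theorem~6.3 and the proof of Cor.~6.5]{EGO23}, the class ${}^\perp\dwPI$ contains the contractible complexes, is closed under direct limits and summands, and has the two out of three property for degreewise pure sequences. So it contains $C$.

(2) The group $G=\Z/p$ acts by translations on the smooth affine curve $D=\mathbb{P}^1_k\setminus\F_p$. Its diagonal action on $U=D\times D$ fixes $o=(\infty,\infty)$ and is free on $W=U\setminus\{o\}$. Glue copies $U_h$ of $U$, one for each $h\in G$, along the identity of $W$, and call the result $\widetilde\X$. Let $g\in G$ map $U_h$ to $U_{g+h}$ by its action on $U$. This is a free action on $\widetilde\X$. So $\X=\widetilde\X/G$ is an algebraic space of the required kind, and $\tau:\widetilde\X\to\X$ is a $G$-torsor.

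Since $o$ has codimension two, $\OO_{\widetilde\X}$ is the direct image of $\OO_{U_0}$. Hence $\tau_*\OO_{\widetilde\X}$ is induced, and its global sections are $\OO(U)$ with the given action of $G$. Let $\gamma$ be the automorphism of $\tau_*\OO_{\widetilde\X}$ given by a generator of $G$. Let $F$ be the complex with $\tau_*\OO_{\widetilde\X}$ in every degree, and with differentials alternately $1-\gamma$ and $\nu=1+\gamma+\cdots+\gamma^{p-1}$. Then $\tau^*F$ is the tensor product over $k$ of $\OO_{\widetilde\X}$ with an acyclic complex of copies of $kG$. So $F$ is pure acyclic.

The function $1\in\OO(U)$ is killed by $1-\gamma$. It is not in the image of $\nu$, because $(\nu a)(o)=p\,a(o)=0$ for all $a\in\OO(U)$. So $\Gamma(\X,F)$ is not acyclic, and Proposition~\ref{prop-obstruction} applies.
\end{proof}

\end{document}
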